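\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\em Proof of #1:}}
\newcommand{\eop}{\hfill$\blacksquare$}

\begin{document}
\title{Optimal last-iterate rates in misspecified\\ monotone stochastic Nash games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-0.8in}

\begin{abstract}
We study players who seek a Nash equilibrium from noisy gradients of their own
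costs while estimating a parameter on which these costs depend. Jiang, Shanbhag
and Meyn proved almost-sure convergence and a rate for strongly monotone games
on bounded strategy sets. We remove both restrictions and determine the best
possible rate for the actions that are actually played.
(1) {\bf Upper bound:} We give a distributed scheme that uses one sampled
gradient per round and needs no horizon. In every monotone Lipschitz game that
has an equilibrium, play converges almost surely, and the root-mean-square
residual in round $k$ is $O(k^{-1/3})$. The best previous rate was
$O(k^{-1/4})$, even without misspecification. Under strong monotonicity the
rate becomes $O(k^{-1/2})$.
(2) {\bf Lower bound:} No scheme, even a randomized and centralized one, has a
better dimension-free rate. For correctly specified games with bounded noise
variance, the bounds agree up to universal constants in the Lipschitz constant,
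the monotonicity modulus, the initial distance and the variance. There is no
logarithmic gap.
\end{abstract}

\section{Introduction}
When a game serves as a protocol for controlling a network, each iterate of the
protocol is an action that the agents carry out. A guarantee for an average of
past actions, or for a point reported at the end of a run, says little about the
state of the network in the meantime. One wants a bound for the action of every
round. This must often be obtained from noisy gradients, and with cost
parameters that the agents are still estimating.

Jiang, Shanbhag and Meyn~\cite{JSM} analyzed this problem by coupling a
stochastic gradient response with a stochastic learning step. Their Theorems~1
and~2 give almost-sure convergence and an $O(1/k)$ mean-squared distance to the
equilibrium. They assume a strongly monotone map and bounded strategy sets, and
they ask whether these hypotheses can be weakened. For merely monotone
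misspecified problems, Jiang and Shanbhag~\cite{JS} proved almost-sure
convergence by regularization, with a rate under weak sharpness. Other work
treats potential games~\cite{LS} and deterministic
problems~\cite{AS,AY,Dey}.

Without strong monotonicity, the rate has been unsettled even when the parameter
is known. Abe et al.~\cite{Abe} obtained $\widetilde O(k^{-1/7})$ for the gap.
Ito et al.~\cite{Ito} and Zheng, Li and So~\cite{ZLS} obtained $O(k^{-1/5})$
without knowledge of the horizon, and Sohrabi et al.~\cite{Soh} obtained
$O(k^{-1/4})$ for unconstrained problems. The best result we know is that of Kim
and Alacaoglu~\cite[Th.~2.1]{KA}. It gives $O(k^{-1/4})$ for the
root-mean-square natural residual, allowing constraints, unbounded sets and
growing variance. Rates near $k^{-1/2}$ are known in two other models. In one,
only a designated output has to be accurate~\cite{CL,Ala,JLZ,LK}. In the other,
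one mean-square Lipschitz sample can be evaluated at two points~\cite{KA,LK}.

\noindent{\bf Motivation:} These results leave the exponent for played actions
somewhere between $1/4$ and $1/2$. We show that it is $1/3$, and that
misspecification does not change it. Let $L$ be the Lipschitz constant,
$\mu\ge0$ the monotonicity modulus, and $D$ the initial distance to an
equilibrium. Let $\sigma$ measure the sampling and learning errors.

\noindent(1) {\bf A scheme for all $\mu\ge0$:} In Section~\ref{sec:upper} we
give a scheme whose play converges almost surely. With tuned parameters and
bounded variance, its root-mean-square residual in round $k$ is at most a
universal multiple of
\begin{equation}\label{eq:rate}
\frac{LD}{k}\,\ee^{-c\mu k/L}
+\min\left\{\Big(\frac{LD\sigma^2}{k}\Big)^{1/3},\
\sigma\sqrt{\frac{L}{\mu k}}\right\}.
\end{equation}
Without tuning, and with growing variance, the exponent $1/3$ persists. Each
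player may choose its own constant steplength.

\noindent(2) {\bf Matching lower bounds:} In Section~\ref{sec:lower} we show
that each of the three expressions in~\eqref{eq:rate} is necessary, already for
correctly specified two-player games with affine maps.

\noindent{\bf Remark:} (a) Our players hold an action fixed during a stage of
several rounds, as in variable sample-size methods~\cite{Ius}; the method
of~\cite{KA} does not. We count every round, and the bound holds in every round
after the initial stage. (b) The scheme combines Halpern's anchor~\cite{Hal},
Mann averaging~\cite{Mann}, and a gradient correction as in~\cite{Tse,MT}. The
ingredient we believe to be new is the use of heavy-tailed averaging weights to
control noise. Our analysis draws on the transport recursions for Mann
iterations in~\cite{CSV,BC}, on Mineka's coupling~\cite{Min}, and on concave
barriers in the style of~\cite{IL}. Noise-free comparison sequences also appear
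in~\cite{Soh,KA,TCS}. The lower bound applies the randomly masked chain of
Arjevani et al.~\cite{Arj} to a bilinear chain of the kind used in~\cite{OX}.
Fiegel et al.~\cite{Fie} found a related price for last-iterate convergence in
matrix games with bandit feedback.

Section~\ref{sec:conc} lists what remains open, and the Appendix contains the
proofs. We write $|x|$ for the Euclidean norm and $\|X\|=(\E|X|^2)^{1/2}$ for
the root-mean-square norm. The projection onto $K$ is $\Pi_K$, and the normal
cone is $\mathcal N_K$. The letters $c$ and $C$ denote positive universal
constants that may change from line to line.

\section{Anchored averaging schemes for monotone games}\label{sec:upper}
\subsection{Problem description, assumptions and background}
There are $N$ players. Given the actions of the others, player $i$ minimizes
$f_i(x;\theta^*)\triangleq\E[f_i(x;\theta^*,\xi)]$ over
$x_i\in K_i\subseteq\R^{d_i}$, where $\theta^*$ is unknown. Put
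\[
K\triangleq\prod_iK_i,\qquad
F_i(x;\theta)\triangleq\nabla_{x_i}f_i(x;\theta),\qquad
F(x;\theta)\triangleq(F_i(x;\theta))_{i=1}^N,\qquad
F\triangleq F(\cdot\,;\theta^*).
\]
Under (A1) below, the set $X^*$ of Nash equilibria consists of the zeros of
$F+\mathcal N_K$. We measure the error of $x\in K$ by the tangent residual and,
for bounded $K$, by the gap:
\[
\res(x)\triangleq\dist\big(0,F(x)+\mathcal N_K(x)\big),\qquad
\Gap(x)\triangleq\max_{y\in K}\ip{F(x)}{x-y}.
\]
The residual controls the other usual measures:
\begin{equation}\label{eq:measures}
\begin{gathered}
L\,|x-\Pi_K(x-F(x)/L)|\le\res(x),\qquad \mu\dist(x,X^*)\le\res(x),\\
\Gap(x)\le\operatorname{diam}(K)\res(x).
\end{gathered}
\end{equation}

\paragraph{Learning scheme}
As in~\cite{JSM}, $\theta^*$ minimizes a function $g$ over a set $\Theta$.
Starting from a fixed $\theta_i^1\in\Theta$, player $i$ updates its estimate in
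round $k=1,2,\dots$ by
\begin{equation}\label{eq:learn}
\theta_i^{k+1}=\Pi_\Theta\Big(\theta_i^k-\frac{\alpha_i}{k}
\big(\nabla g(\theta_i^k)+v_i^k\big)\Big),
\end{equation}
where $v_i^k$ is a sampling error.

\paragraph{Distributed computational scheme}
In round $k$ a profile $x^k\in K$ is played, and player $i$ receives one sampled
gradient $G_i^k=F_i(x^k;\theta_i^k)+\zeta_i^k$. Player $i$ has a steplength
$\gamma_i>0$. Let $\Gamma$ be the block-diagonal matrix with blocks
$\gamma_iI$. The players share two numbers $b>0$ and $\lambda\ge0$. These
define, with $\eps_0=1$ and for $n,j\ge1$,
\begin{gather*}
\eps_n=\frac{\ee^{-\lambda n}}{n},\qquad
\beta_n=1-\ee^{-25\eps_n},\qquad
p_j=j^{-5/4}-(j+1)^{-5/4},\\
q_j=\frac{p_j\ee^{-\lambda j}}{Z},\qquad
Z=\sum_{j\ge1}p_j\ee^{-\lambda j}.
\end{gather*}
Stage $n\ge0$ lasts $B_n=1+\lfloor b^2/\eps_n^2\rfloor$ rounds. For a merely
monotone game we take $\lambda=0$, so that $q_j=p_j$ and $B_n\approx b^2n^2$.

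\begin{center}
\fbox{\small\parbox{0.94\textwidth}{
{\bf Algorithm I: Anchored averaging and learning.}\\
Fix $x^0\in K$. Set $z_0=x^0$ and $n=0$.\\
{\bf Step 1.} Play $x^k=z_n$ for the next $B_n$ rounds, and
apply~\eqref{eq:learn} in each of them. Let $\bar G_n$ be the mean of the
gradients $G^k$ received in these rounds.\\
{\bf Step 2.} If $n\ge1$, set $w_n=z_n-\Gamma(\bar G_n-\bar G_{n-1})$.\\
{\bf Step 3.} Increase $n$ by one, set
\[
y_n=x^0+(1-\beta_n)\sum_{j=1}^{n-1}q_j(w_{n-j}-x^0),\qquad
z_n=\Pi_K(y_n-\Gamma\bar G_{n-1}),
\]
and return to Step 1.}}
\end{center}

Every operation splits across the players. For fixed $b$, a player stores
$O(k^{1/3})$ vectors after $k$ rounds.

\begin{assumption}[A1]
The sets $K_i$ and $\Theta$ are nonempty, closed and convex. Each
$f_i(\cdot\,;\theta^*)$ is convex and differentiable in $x_i$. Moreover:
(a) for some $L>0$, some $\mu\in[0,L]$ and all $x,y\in K$,
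\[
|F(x)-F(y)|\le L|x-y|,\qquad \ip{F(x)-F(y)}{x-y}\ge\mu|x-y|^2;
\]
(b) $|F(x;\theta)-F(x)|\le L_\theta|\theta-\theta^*|$ on $K\times\Theta$;
(c) $X^*\ne\emptyset$ and $\dist(x^0,X^*)\le D$, where $D>0$;
(d) $g$ is $\mu_\theta$-strongly convex with a $C_\theta$-Lipschitz gradient.
\end{assumption}

\begin{assumption}[A2]
Let $\mathcal F_k$ be the history before the samples of round $k$ are drawn.
Given $\mathcal F_k$, the errors $\zeta^k$ and $v_i^k$ have mean zero, and
\[
\E[|\zeta^k|^2\mid\mathcal F_k]\le\nu^2+\nu_1^2|x^k-x^0|^2,\qquad
\E[|v_i^k|^2\mid\mathcal F_k]\le\nu_\theta^2 .
\]
\end{assumption}

\begin{assumption}[Parameter requirements, A3]
Let $\gamma_{\min}$ and $\gamma_{\max}$ be the smallest and largest $\gamma_i$.
Then $2\alpha_i\mu_\theta>1$ for all $i$, and
\[
\gamma_{\max}(L+\nu_1/b)\le c_0,\qquad 0\le\lambda\le\gamma_{\min}\mu/100 .
\]
Here $c_0\in(0,1/2]$ is a universal constant, fixed in the proof of
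Lemma~\ref{lem:orbit}.
\end{assumption}

Monotonicity is required only at the true parameter. The steplengths $\gamma_i$
need not be close to one another or related to the $\alpha_i$, and $\lambda=0$
is always allowed. The first lemma is standard (cf.~\cite[Ths.~1--2]{JSM}).

\begin{lemma}\label{lem:learn}
Suppose (A1)--(A3) hold. Then $\theta_i^k\to\theta^*$ a.s. for all $i$, and
there is $Q<\infty$ such that $\sum_i\|\theta_i^k-\theta^*\|^2\le Q/k$ for all
$k\ge1$.
\end{lemma}

We set $\sigma\triangleq\nu+L_\theta\sqrt Q$. If $\theta^*$ is known, then
$\sigma=\nu$.

\subsection{Convergence analysis}
We work in the {\em normalized coordinates} $\Gamma^{-1/2}(x-x^0)$ and multiply
gradients by $\Gamma^{1/2}$. Since $K$ is a product set, Algorithm~I keeps its
form, with $\Gamma=I$ and $x^0=0$. In these coordinates $F$ is
$c_0$-Lipschitz, and $A\triangleq F+\mathcal N_K$ is monotone with modulus
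$\mu'\triangleq\gamma_{\min}\mu\in[100\lambda,1]$. The map $A$ has a zero $x^*$
with $|x^*|\le D'\triangleq D/\sqrt{\gamma_{\min}}$. The resolvent
$J\triangleq(I+A)^{-1}$ is nonexpansive. It is defined everywhere because
$z\mapsto\Pi_K(y-F(z))$ is a contraction of $K$. Put
\[
\rho\triangleq(1+\mu')^{-1/2},\qquad
\omega_n\triangleq\lambda+1/n\le1.01,\qquad
\chi_n\triangleq\rho(1-\beta_n)/Z .
\]
Note that $\rho(1-\beta_n)q_j\ee^{\lambda j}=\chi_np_j$.

\begin{lemma}[The weights]\label{lem:weights}
The sequences $p$ and $q$ are nonincreasing probability distributions, with
$\sum_jjp_j<5$ and $Z\ge\ee^{-5\lambda}$. For $n\ge1$,
\begin{equation}\label{eq:weights}
\sum_{j<n}p_j\frac{j}{n-j}\le\frac{12}{n},\qquad
\chi_n\le\exp\Big(-\frac{25}{n}-3\lambda\Big).
\end{equation}
\end{lemma}

\begin{lemma}[Inexact resolvent steps]\label{lem:step}
Let $r\in A(z)$ and $r'\in A(z')$. If $u=y-r=z-e$ and $u'=y'-r'=z'-e'$, then
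$|u-u'|^2\le\rho^2|y-y'|^2+2|e-e'|^2$.
\end{lemma}

We will view Algorithm~I as a perturbed resolvent iteration. Given a filtration
$(\mathcal G_n)$, an {\em orbit of level $S$} on $\{1,\dots,\bar n\}$ consists
of square-integrable sequences with $w_n=0$ for $n\le0$ and, for
$1\le n\le\bar n$,
\begin{gather}
y_n=(1-\beta_n)\bar w_n,\qquad \bar w_n\triangleq\sum_{j\ge1}q_jw_{n-j},\notag\\
r_n\in A(z_n),\qquad u_n=y_n-r_n=z_n-e_n,\qquad
w_n=u_n-\zeta_n-\delta_n,\label{eq:orbit}\\
\|e_n\|\le S\eps_n,\qquad\|\zeta_n\|\le S\eps_n,\qquad
\|\delta_n\|\le S\eps_n\sqrt{\omega_n}.\label{eq:level}
\end{gather}
We require that $z_n$ and $r_n$ be $\mathcal G_{n-1}$-measurable, that $\zeta_n$
and $\delta_n$ be $\mathcal G_n$-measurable, and that
$\E[\zeta_n\mid\mathcal G_{n-1}]=0$. The three errors come from the explicit
step, from sampling, and from misspecification. The next result is the main
estimate. It says that the residual stays at the level of the noise of a single
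stage.

\begin{proposition}\label{prop:main}
For an orbit of level $S$ and $1\le n\le\bar n$, the following hold:
\begin{enumerate}
\item[(a)] $\|w_n-x^*\|\le50(D'+S)\ee^{-\lambda n}$;
\item[(b)] $\|w_n-w_m\|\le C(D'+S)(n-m)\ee^{-\lambda m}/n$ for all integers
$m\le n$;
\item[(c)] $\|r_n\|\le C(D'+S)\eps_n$.
\end{enumerate}
\end{proposition}

The proof compares two stages at distance $h$, using the concave barrier
$h+h^{3/4}$. The two averages overlap in a mass of order $h^{-5/4}$, which gains
a term of order $h^{-1/2}$. The correlation between the noise of the earlier
stage and the later iterate costs a term of the same order. This balance
explains the exponent $5/4$.

\begin{lemma}\label{lem:orbit}
Suppose (A1)--(A3) hold. In normalized coordinates, Algorithm~I generates an
orbit of level $S=D'+C\sqrt{\gamma_{\max}}\,\sigma/b$ on $\{1,2,\dots\}$.
\end{lemma}

We can now state the convergence theorem and the rate.

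\begin{theorem}\label{thm:as}
Suppose (A1)--(A3) hold, and let $\{x^k,\theta^k\}$ be generated by Algorithm~I.
Let $\bar x$ minimize $\sum_i|x_i-x_i^0|^2/\gamma_i$ over $X^*$. Then
$x^k\to\bar x$ and $\theta_i^k\to\theta^*$ for all $i$, almost surely and in
mean square.
\end{theorem}

\begin{theorem}\label{thm:rate}
Suppose (A1)--(A3) hold, and let $\{x^k\}$ be generated by Algorithm~I. For
every $k>B_0$,
\[
\|\res(x^k)\|\le C\left(\frac{D}{\gamma_{\min}}
+\sqrt{\frac{\gamma_{\max}}{\gamma_{\min}}}\,\frac{\sigma}{b}\right)
\left[\frac{\ee^{-\lambda k/4}}{k}
+\min\left\{\Big(\frac{b^2}{k}\Big)^{1/3},\frac{b}{\sqrt{\lambda k}}\right\}\right],
\]
with $1/0=\infty$. In particular, suppose $\nu_1=0$ and $\sigma>0$. The choices
$\gamma_i=\gamma=c_0/L$, $b=\gamma\sigma/D$ and $\lambda=\gamma\mu/100$ bound
$\|\res(x^k)\|$ by $C$ times~\eqref{eq:rate}.
\end{theorem}

\noindent{\bf Remark:} By~\eqref{eq:measures}, the rate $O(k^{-1/3})$ also holds
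for the natural residual used in~\cite{KA}, and for the gap when $K$ is bounded.
It requires no knowledge of $D$, $\sigma$ or $\mu$. If $\lambda>0$,
then~\eqref{eq:measures} gives $\E|x^k-\bar x|^2=O(1/k)$. This recovers the rate
of~\cite[Th.~2]{JSM} without bounded strategy sets.

\section{Lower bounds for the played actions}\label{sec:lower}
\subsection{Problem description}
Fix $L,D,\nu>0$ and $0\le\mu\le L/2$. Let $\mathcal C$ be the class of
two-player games, in any finite dimension, with the following properties. Each
$K_i$ is the ball of radius $2D$ about the origin, and $x^0=0$. The parameter
$\theta^*$ is known. The map $F$ is affine, satisfies (A1a), and vanishes at a
point of norm $D$. The feedback consists of gradients of i.i.d. sampled costs
and satisfies (A2) with $\nu_1=0$. On this class,
\begin{equation}\label{eq:class}
\Gap(x)\le6D\res(x),\qquad\res(x)\le|F(x)|\le4LD .
\end{equation}
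A {\em scheme} is any measurable rule that chooses $x^k\in K$ from a random seed
and the earlier feedback of both players. It may know $K$, $L$, $\mu$, $D$ and
$\nu$.

\subsection{Analysis}
The hard game hides a chain of $m$ directions that must be discovered in order.
The signal that reveals the next direction is no larger than the current error,
so accurate play makes discovery slow.

\begin{theorem}\label{thm:lower}
Let $k\ge1$, and let $m\ge2$ be even. For every scheme there is a game in
$\mathcal C$ in which, with probability at least $1/2$,
\[
\text{(i)}\ \ \sum_{t=1}^k\Gap(x^t)^2\ge\frac{m\nu^2D^2}{64}
\qquad\text{or}\qquad
\text{(ii)}\ \ \min_{t\le k}\Gap(x^t)\ge\frac{LD^2}{8m}\,\ee^{-8\mu m/L}.
\]
If $m\ge k$, the game can be chosen so that (ii) alone has probability at least
$1/2$. If $\mu=0$, the game is bilinear and zero-sum.
\end{theorem}

\begin{corollary}\label{cor:lower}
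Fix a scheme, and let $E_k$ be the supremum of $\|\res(x^k)\|$ over
$\mathcal C$. Then:
\begin{enumerate}
\item[(a)] $E_k\ge c\,(LD/k)\,\ee^{-C\mu k/L}$ for all $k\ge1$;
\item[(b)] $\frac1k\sum_{t\le k}E_t^2\ge
c\min\{(LD\nu^2/k)^{2/3},\,L\nu^2/(\mu k)\}$ for all $k\ge\nu^2/(LD)^2$;
\item[(c)] $\limsup_kk^{1/3}E_k\ge c(LD\nu^2)^{1/3}$ if $\mu=0$, and
$\limsup_kk^{1/2}E_k\ge c\,\nu\sqrt{L/\mu}$ if $\mu>0$.
\end{enumerate}
The same bounds hold with $\Gap/D$ in place of $\res$.
\end{corollary}

\noindent{\bf Remark:} Thus each term of~\eqref{eq:rate} is sharp when
$\sigma=\nu$. The limit superior in (c) cannot be replaced by a bound for every
$k$. A scheme can be more accurate in selected rounds by playing poorly in
others, as the methods of~\cite{CL,Ala,JLZ,LK} are allowed to do.

\section{Concluding remarks}\label{sec:conc}
The optimal dimension-free rate for the root-mean-square residual of played
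actions in monotone stochastic games is $k^{-1/3}$. It is attained on unbounded
strategy sets while the players learn a misspecified parameter. Several
questions remain. The hard games have dimension growing with $k$, and their
noise takes rare large values. Our lower bound therefore does not cover fixed
dimension or Gaussian noise. Nor does it exclude a faster rate for the first
moment $\E\res(x^k)$. We do not claim that the dependence on the learning error
$L_\theta\sqrt Q$ is optimal. Finally, the constant $c_0$ produced by our proof
is very small, and we have not tested the scheme numerically.

\begin{thebibliography}{99}
\bibitem{JSM} H. Jiang, U. V. Shanbhag, and S. P. Meyn, ``Distributed
computation of equilibria in misspecified convex stochastic Nash games,''
arXiv:1308.5448.
\bibitem{JS} H. Jiang and U. V. Shanbhag, ``On the solution of stochastic
optimization and variational problems in imperfect information regimes,''
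{\em SIAM J. Optim.}, vol. 26, 2016.
\bibitem{LS} J. Lei and U. V. Shanbhag, ``Asynchronous schemes for stochastic
and misspecified potential games and nonconvex optimization,'' arXiv:1711.03963.
\bibitem{AS} H. Ahmadi and U. V. Shanbhag, ``On the resolution of misspecified
convex optimization and monotone variational inequality problems,''
{\em Comput. Optim. Appl.}, vol. 77, 2020.
\bibitem{AY} M. M. Ahmadi and E. Yazdandoost Hamedani, ``Simultaneous learning
and optimization via misspecified saddle point problems,'' arXiv:2510.05241.
\bibitem{Dey} N. K. Dey, M. M. Ahmadi, E. Yazdandoost Hamedani, and
A. Jalilzadeh, ``On the analysis of misspecified variational inequalities with
nonlinear constraints,'' arXiv:2602.00448.
\bibitem{Abe} K. Abe, M. Sakamoto, K. Ariu, and A. Iwasaki, ``Boosting perturbed
gradient ascent for last-iterate convergence in games,'' in {\em ICLR}, 2025.
\bibitem{Ito} Ito et al., 2026; result quoted from \cite[Table~1]{KA}.
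\bibitem{ZLS} T. Zheng, J. Li, and A. M.-C. So, ``Last-iterate convergence of
single-loop stochastic methods for constrained convex-concave minimax
problems,'' arXiv:2607.11056.
\bibitem{Soh} M. Sohrabi, J. You, S. Lacoste-Julien, E. Gorbunov, and G. Gidel,
``Accelerated and stable convergence with anchored generalized optimistic
method,'' arXiv:2606.21528.
\bibitem{KA} J.-H. Kim and A. Alacaoglu, ``Improving the last-iterate guarantees
of anytime algorithms for stochastic monotone variational inequalities,''
arXiv:2609.15257.
\bibitem{CL} L. Chen and L. Luo, ``Near-optimal algorithms for making the
gradient small in stochastic minimax optimization,'' {\em J. Mach. Learn. Res.},
vol. 25, 2024.
\bibitem{Ala} A. Alacaoglu, ``How to make the gradient mapping small for
constrained stochastic min-max problems and beyond,'' arXiv:2609.08380.
\bibitem{JLZ} Y. Ji, G. Lan, and J. Zhu, ``Computation of strong solutions to
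stochastic variational inequalities,'' arXiv:2609.04188.
\bibitem{LK} S. Lee and D. Kim, ``Accelerated algorithms for stochastic monotone
inclusions with fixed queries,'' arXiv:2609.35631.
\bibitem{Ius} A. N. Iusem, A. Jofr\'e, R. I. Oliveira, and P. Thompson,
``Extragradient method with variance reduction for stochastic variational
inequalities,'' {\em SIAM J. Optim.}, vol. 27, 2017.
\bibitem{Hal} B. Halpern, ``Fixed points of nonexpanding maps,''
{\em Bull. Amer. Math. Soc.}, vol. 73, 1967.
\bibitem{Mann} W. R. Mann, ``Mean value methods in iteration,''
{\em Proc. Amer. Math. Soc.}, vol. 4, 1953.
\bibitem{Tse} P. Tseng, ``A modified forward-backward splitting method for
maximal monotone mappings,'' {\em SIAM J. Control Optim.}, vol. 38, 2000.
\bibitem{MT} Y. Malitsky and M. K. Tam, ``A forward-backward splitting method
for monotone inclusions without cocoercivity,'' {\em SIAM J. Optim.}, vol. 30,
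2020.
\bibitem{CSV} R. Cominetti, J. A. Soto, and J. Vaisman, ``On the rate of
convergence of Krasnosel'ski\u{\i}--Mann iterations and their connection with
sums of Bernoullis,'' {\em Israel J. Math.}, vol. 199, 2014.
\bibitem{BC} M. Bravo and R. Cominetti, ``Sharp convergence rates for averaged
nonexpansive maps,'' arXiv:1606.05300.
\bibitem{Min} J. Mineka, ``A criterion for tail events for sums of independent
random variables,'' {\em Z. Wahrsch. Verw. Gebiete}, vol. 25, 1973.
\bibitem{IL} H. Ishii and P.-L. Lions, ``Viscosity solutions of fully nonlinear
second-order elliptic partial differential equations,''
{\em J. Differential Equations}, vol. 83, 1990.
\bibitem{TCS} R. Tamizholi, S. Chandak, and R. Singh, ``Optimal last-iterate
bounds for nonexpansive stochastic approximation,'' arXiv:2611.13846.
\bibitem{Arj} Y. Arjevani, Y. Carmon, J. C. Duchi, D. J. Foster, N. Srebro, and
B. Woodworth, ``Lower bounds for non-convex stochastic optimization,''
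{\em Math. Program.}, vol. 199, 2023.
\bibitem{OX} Y. Ouyang and Y. Xu, ``Lower complexity bounds of first-order
methods for convex-concave bilinear saddle-point problems,''
{\em Math. Program.}, vol. 185, 2021.
\bibitem{Fie} C. Fiegel, P. M\'enard, T. Kozuno, M. Valko, and V. Perchet, ``The
harder path: Last iterate convergence for uncoupled learning in zero-sum games
with bandit feedback,'' arXiv:2604.16087.
\end{thebibliography}

\appendix
We repeatedly use $\ee^{-t}\le1-t/2$ for $0\le t\le1.01$, and Young's
inequality in the form $(s+t)^2\le(1+\eta)s^2+(1+1/\eta)t^2$ for $\eta>0$.

\pf{Lemma~\ref{lem:learn}}
Let $V_k=|\theta_i^k-\theta^*|^2$. Since $\theta^*$ is a fixed point of the
exact projected gradient step,
\[
\E[V_{k+1}\mid\mathcal F_k]\le
\Big(1-\frac{2\alpha_i\mu_\theta}{k}+\frac{\alpha_i^2C_\theta^2}{k^2}\Big)V_k
+\frac{\alpha_i^2\nu_\theta^2}{k^2}.
\]
For some $\eta>0$ and all large $k$, the factor in parentheses is at most
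$1-(1+\eta)/k\in(0,1)$. Induction gives $\E V_k\le Q_i/k$ for a sufficiently
large $Q_i\ge\alpha_i^2\nu_\theta^2/\eta$. Also,
$V_k+\alpha_i^2\nu_\theta^2\sum_{t\ge k}t^{-2}$ is a nonnegative supermartingale
from some fixed index on. So $V_k$ converges a.s., and its limit is zero by
Fatou's lemma.\eop

\pf{Lemma~\ref{lem:weights}}
Convexity of $t\mapsto t^{-5/4}$ shows that $p$, and hence $q$, is
nonincreasing, and that $p_j\le\frac54j^{-9/4}$. We have
$\sum_jjp_j=\sum_jj^{-5/4}<5$, so Jensen's inequality gives
$Z\ge\ee^{-5\lambda}$. Since $nj/(n-j)=j+j^2/(n-j)$, the rearrangement
inequality gives
\[
\sum_{j<n}p_j\frac{nj}{n-j}\le5+\frac54\sum_{j<n}\frac{j^{-1/4}}{n-j}
\le5+\frac54\sum_{j<n}j^{-5/4}<12 .
\]
Finally, $\rho\le\ee^{-\mu'/3}\le\ee^{-33\lambda}$, so
$\chi_n\le\exp(-25\eps_n-28\lambda)$. It remains to note that
$\eps_n+\lambda=(\ee^{-\lambda n}+\lambda n)/n\ge1/n$.\eop

\pf{Lemma~\ref{lem:step}}
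Let $\Delta$ denote differences. We have $\Delta y=\Delta u+\Delta r$ and
$\Delta z=\Delta u+\Delta e$. Monotonicity gives
\begin{align*}
|\Delta y|^2&\ge|\Delta u|^2+|\Delta r|^2-2\ip{\Delta r}{\Delta e}
+2\mu'|\Delta u+\Delta e|^2\\
&\ge(1+\mu')|\Delta u|^2-(1+2\mu')|\Delta e|^2 .
\end{align*}
Divide by $1+\mu'$.\eop

\pf{Proposition~\ref{prop:main}}
Put $W=50(D'+S)$.

\noindent{\bf (i) Boundedness.} Let $d_n=\ee^{\lambda n}\|w_n-x^*\|$, so that
$d_n\le D'$ for $n\le0$. Apply Lemma~\ref{lem:step} with $y'=z'=u'=x^*$ and
$r'=e'=0$. By~\eqref{eq:level} and $\beta_n\le25\eps_n$,
\[
d_n\le\chi_n\sum_jp_jd_{n-j}+\frac{25D'+4S}{n}.
\]
Since $\chi_n\le1-1/(2n)$, induction gives $d_n\le W$ for all $n\le\bar n$.
This proves (a). It also gives $\|w_n\|\le2W$ and $\|\bar w_n\|\le2W$.

\noindent{\bf (ii) Correlation with earlier noise.} Fix $m\ge1$. Define the
{\em exact continuation from $m$} by $\hat w_l=w_l$ for $l<m$, and by
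\[
\hat y_l=(1-\beta_l)\sum_jq_j\hat w_{l-j},\qquad\hat w_l=J(\hat y_l)
\qquad(l\ge m).
\]
All these variables are $\mathcal G_{m-1}$-measurable. Put
$\hat d_l=\ee^{\lambda l}\|w_l-\hat w_l\|$ and $P_l=\sum_jp_j\hat d_{l-j}$. For
$l\ge m$, Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:uhat}
\ee^{2\lambda l}\|u_l-\hat w_l\|^2\le\chi_l^2P_l^2+2S^2/l^2 .
\end{equation}
The variable $u_l-\hat w_l$ is $\mathcal G_{l-1}$-measurable, so it is
orthogonal to $\zeta_l$ in $L^2$. We separate $\delta_l$ by Young's inequality
with $\eta=\omega_l$. Since $(1+\omega_l)\chi_l\le1$, we obtain
\begin{equation}\label{eq:dhat}
\hat d_l^{\,2}\le(1+\omega_l)\Big(\chi_l^2P_l^2+\frac{4S^2}{l^2}\Big)
\le\chi_lP_l^2+\frac{9S^2}{l^2}.
\end{equation}
Hence $\hat d_l^{\,2}\le9S^2\sum_{t=m}^lt^{-2}$. For $n>m$,
\eqref{eq:uhat} now gives
$\|u_n-\hat w_n\|\le3S\ee^{-\lambda n}\sqrt{n-m+1}/m$. As
$\E\ip{\hat w_n}{\zeta_m}=0$, it follows that
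\begin{equation}\label{eq:corr}
|\E\ip{u_n}{\zeta_m}|\le3S^2\,\frac{\ee^{-\lambda n}}{m}\,\eps_m\sqrt{n-m+1}.
\end{equation}

\noindent{\bf (iii) The barrier.} Let $\varphi(h)=h+h^{3/4}$ and $M=400W$. We
prove by induction on $n\ge1$ that
\begin{equation}\label{eq:barrier}
\|w_n-w_m\|\le M\varphi(n-m)\,\ee^{-\lambda m}/n\qquad\text{for all }m<n .
\end{equation}
This implies (b). Write $h=n-m$ and $U=\ee^{-\lambda m}/n$. By (i),
$\|w_n-w_m\|\le2W\ee^{-\lambda m}$, which proves~\eqref{eq:barrier} when
$n\le200h$. So assume $n>200h$. Then $n>200$ and $m>n/2$, and therefore
\[
\eps_n\le U,\qquad\eps_m\le2U,\qquad\ee^{-\lambda n}/m\le2U,\qquad
\omega_m\le2\omega_n .
\]

We first compare the averages. Put
$c_j=q_j-\frac12q_{j+h}-\frac12q_j\mathbf 1_{j>h}$, which is nonnegative because
$q$ is nonincreasing. Then
\begin{equation}\label{eq:coupling}
\bar w_n-\bar w_m=\sum_{j\ge1}\Big[c_j(w_{n-j}-w_{m-j})
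+\tfrac12q_{j+h}(w_{n-j}-w_{m-j-h})\Big].
\end{equation}
Indeed, the positive terms sum to $\bar w_n-\frac12\sum_jq_{j+h}w_{m-j}$, and the
subtracted terms sum to $\bar w_m-\frac12\sum_jq_{j+h}w_{m-j}$. The terms with
$j\ge n$ in~\eqref{eq:coupling} vanish. The induction hypothesis applies to the
others and gives
\[
\|\bar w_n-\bar w_m\|\le\frac{MU}{Z}\sum_{j<n}a_j\Big(1+\frac{j}{n-j}\Big),
\]
where
\[
a_j=\Big(p_j-\tfrac12\ee^{-\lambda h}p_{j+h}-\tfrac12p_j\mathbf 1_{j>h}\Big)
\varphi(h)+\tfrac12p_{j+h}\,\varphi(2h).
\]
We have $0\le a_j\le2p_j\varphi(h)$. Let $T=\sum_{j>h}p_j=(h+1)^{-5/4}$, so that
$(2h)^{-5/4}\le T\le1/h$. Then
\begin{align*}
\sum_{j\ge1}a_j&=\varphi(h)-\frac T2\big(2\varphi(h)-\varphi(2h)\big)
+\frac T2(1-\ee^{-\lambda h})\varphi(h)\\
&\le(1+\lambda)\varphi(h)-\frac{h^{-1/2}}{16},
\end{align*}
because $2\varphi(h)-\varphi(2h)=(2-2^{3/4})h^{3/4}$ and
$(1-2^{-1/4})2^{-5/4}>1/16$. Put $\psi=\varphi(h)-h^{-1/2}/32$, and note that
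$\psi\ge h$. By~\eqref{eq:weights} and $1+\lambda+24/n\le2$,
\[
\rho(1-\beta_n)\|\bar w_n-\bar w_m\|
\le\chi_n\Big(1+\lambda+\frac{24}{n}\Big)MU\psi
\le\ee^{-\omega_n}MU\psi\le\Big(1-\frac{\omega_n}{2}\Big)MU\psi .
\]

Next we include the anchor. We have
$y_n-y_m=(1-\beta_n)(\bar w_n-\bar w_m)+(\beta_m-\beta_n)\bar w_m$ and
\[
0\le\beta_m-\beta_n\le25(\eps_m-\eps_n)
=25U\Big(\frac nm-\ee^{-\lambda h}\Big)\le50Uh\omega_n .
\]
So $\|(\beta_m-\beta_n)\bar w_m\|\le100WUh\omega_n\le\omega_nMU\psi/4$, and
\begin{equation}\label{eq:ydiff}
\rho\|y_n-y_m\|\le(1-\omega_n/4)MU\psi .
\end{equation}

Finally we include the errors. Both $\|e_n-e_m\|$ and $\|\zeta_n-\zeta_m\|$ are
at most $3SU$. By~\eqref{eq:corr}, $|\E\ip{u_n}{\zeta_m}|\le17S^2U^2\sqrt h$.
Also $\E\ip{u_n-u_m}{\zeta_n}=0$ and $\E\ip{u_m}{\zeta_m}=0$. So
Lemma~\ref{lem:step} and~\eqref{eq:ydiff} give
\begin{align*}
\|u_n-u_m-\zeta_n+\zeta_m\|^2
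&=\|u_n-u_m\|^2+\|\zeta_n-\zeta_m\|^2+2\E\ip{u_n}{\zeta_m}\\
&\le U^2\big[(1-\omega_n/4)^2M^2\psi^2+61S^2\sqrt h\,\big].
\end{align*}
Moreover $\|\delta_n-\delta_m\|\le4SU\sqrt{\omega_n}$. Young's inequality with
$\eta=\omega_n/4$ yields
\[
\|w_n-w_m\|^2\le U^2\big[M^2\psi^2+77S^2\sqrt h+81S^2\big]
\le U^2\big[M^2\psi^2+160S^2\sqrt h\,\big].
\]
Now $\varphi(h)^2-\psi^2\ge2h\cdot h^{-1/2}/32=\sqrt h/16$ and
$M^2\ge2560S^2$. Hence the right side is at most $U^2M^2\varphi(h)^2$, which
proves~\eqref{eq:barrier}.

\noindent{\bf (iv) The residual.} By~\eqref{eq:orbit},
\[
r_n=(1-\beta_n)\sum_jq_j(w_{n-j}-w_n)-\beta_nw_n-\zeta_n-\delta_n .
\]
By~\eqref{eq:barrier}, the sum has norm at most
$2M\eps_n\sum_jjq_j\ee^{\lambda j}\le10M\eps_n/Z$. The other terms have total
norm at most $(50W+3S)\eps_n$. This proves (c).\eop

\pf{Lemma~\ref{lem:orbit}}
We use normalized coordinates and set $w_n=0$ for $n\le0$. Let $\mathcal G_n$ be
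the history at the end of stage $n$. Write
$\bar G_n=F(z_n)+\zeta_n+\delta_n$. Here $\zeta_n$ is the stage mean of the
sampling errors, and $\delta_n$ is the stage mean of
$(F_i(z_n;\theta_i^k))_i-F(z_n)$. For $n\ge1$ put
\[
r_n=F(z_n)+(y_n-\bar G_{n-1}-z_n),\qquad e_n=F(z_n)-\bar G_{n-1},\qquad
u_n=y_n-r_n .
\]
The vector in parentheses lies in $\mathcal N_K(z_n)$, so $r_n\in A(z_n)$.
Direct substitution gives the rest of~\eqref{eq:orbit}. The measurability and
mean-zero conditions hold by construction and (A2). All variables are square
integrable, by induction on $n$.

Let $s=\sqrt{\gamma_{\max}}\,\sigma/b$. The sampling errors within a stage are
orthogonal, and $B_n\ge b^2/\eps_n^2$. So (A2) and (A3) give
\begin{equation}\label{eq:zeta}
\|\zeta_n\|\le(s+c_0\|z_n\|)\eps_n\qquad(n\ge0).
\end{equation}
By (A1b) and Lemma~\ref{lem:learn}, the misspecification error in round $k$ has
norm at most $sb/\sqrt k$. Hence $\|\delta_0\|\le2sb/\sqrt{B_0}\le2s$.

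For $n\ge1$, consider the $\lceil1/(2\omega_n)\rceil\le\lceil n/2\rceil$ stages
$l$ that immediately precede stage $n$. Each satisfies $\max\{l,1\}\ge n/3$ and
$\lambda(n-l)\le1$, so $\eps_l\le9\eps_n$. Every round of stage $n$ therefore
has index $k\ge b^2/(162\,\omega_n\eps_n^2)$, and
\begin{equation}\label{eq:delta}
\|\delta_n\|\le13s\,\eps_n\sqrt{\omega_n}\qquad(n\ge1).
\end{equation}

Fix $\bar n$, and let $S_*<\infty$ be the least level for which~\eqref{eq:level}
holds on $\{1,\dots,\bar n\}$. We have $z_0=w_0=0$,
$\|z_n-w_n\|\le4S_*\eps_n$ and $\eps_{n-1}\le3\eps_n$. So
Proposition~\ref{prop:main} gives, for $1\le n\le\bar n$,
\[
\|z_n\|\le C(D'+S_*),\qquad\|z_n-z_{n-1}\|\le C(D'+S_*)\eps_n .
\]
Since $F$ is $c_0$-Lipschitz,
$\|e_n\|\le c_0\|z_n-z_{n-1}\|+\|\zeta_{n-1}\|+\|\delta_{n-1}\|$. Combining
these bounds with~\eqref{eq:zeta} and~\eqref{eq:delta} gives
\[
S_*\le C_1s+C_1c_0(D'+S_*),
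\]
where $C_1\ge1$ is universal and independent of $c_0\le1/2$. We fix
$c_0=1/(2C_1)$. Then $S_*\le D'+2C_1s$ for every $\bar n$.\eop

\pf{Theorem~\ref{thm:as}}
Lemma~\ref{lem:learn} covers the parameter estimates. In normalized coordinates,
$\bar x$ is the point of least norm in the closed convex set of fixed points of
$J$. By Lemma~\ref{lem:orbit}, $\sum_n\|z_n-w_n\|^2<\infty$. So it suffices to
show that $w_n\to\bar x$ a.s. and in mean square. If $\lambda>0$, then $\mu>0$
and $\bar x=x^*$, and the claim follows from Proposition~\ref{prop:main}(a).
Assume $\lambda=0$. By~\eqref{eq:weights},
\begin{equation}\label{eq:power}
\sum_{j<n}p_j(n-j)^{-a}\le n^{-a}(1+12/n)\qquad(0\le a\le1).
\end{equation}

Let $\hat w$ be the exact continuation from $m=1$. It is a deterministic orbit
of level zero. By Proposition~\ref{prop:main}, it is bounded and
$\hat y_n-J(\hat y_n)\to0$. Every cluster point of $\hat y_n$ is thus a fixed
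point of $J$, so $\limsup_n\ip{-\bar x}{\hat y_n-\bar x}\le0$. Put
$V_n=|\hat w_n-\bar x|^2$ and fix $\eta>0$. For all large $n$,
\begin{align*}
V_n\le|\hat y_n-\bar x|^2
&\le(1-\beta_n)\sum_jp_jV_{n-j}+2\beta_n\ip{-\bar x}{\hat y_n-\bar x}\\
&\le(1-\beta_n)\sum_jp_jV_{n-j}+\beta_n\eta .
\end{align*}
Choose $H\ge|\bar x|^2$ so that $V_n-\eta\le Hn^{-1/4}$ for the finitely many
remaining $n\ge1$. By~\eqref{eq:power} and $\sum_{j\ge n}p_j=n^{-5/4}$,
induction gives, for all large $n$,
\[
V_n-\eta\le\ee^{-25/n}(1+13/n)Hn^{-1/4}\le Hn^{-1/4}.
\]
Hence $\hat w_n\to\bar x$.

Next, $\chi_n(1+12/n)^2\le\ee^{-1/n}\le1-1/(2n)$. So~\eqref{eq:dhat},
\eqref{eq:power} and induction give $\|w_n-\hat w_n\|^2\le18S^2/n$. This proves
mean-square convergence. The bound is summable along the squares, so
$w_{l^2}\to\bar x$ a.s. Finally, let
$O_l=\sum_{l^2<n\le(l+1)^2}|w_n-w_{n-1}|$. Proposition~\ref{prop:main}(b) gives
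$\|O_l\|\le C(D'+S)/l$. Thus $\sum_l\E O_l^2<\infty$ and $O_l\to0$ a.s. It
follows that $w_n\to\bar x$ a.s.\eop

\pf{Theorem~\ref{thm:rate}}
Let round $k$ belong to stage $n\ge1$. In the original coordinates,
$\Gamma^{-1/2}r_n\in F(x^k)+\mathcal N_K(x^k)$. So
Proposition~\ref{prop:main}(c) and Lemma~\ref{lem:orbit} give
\[
\|\res(x^k)\|\le C\left(\frac{D}{\gamma_{\min}}
+\sqrt{\frac{\gamma_{\max}}{\gamma_{\min}}}\,\frac{\sigma}{b}\right)\eps_n .
\]
Since $\eps_l^{-2}\le\eps_n^{-2}\ee^{-2\lambda(n-l)}$ for $0\le l\le n$,
\[
k\le\sum_{l\le n}B_l\le2n+2b^2\eps_n^{-2}\min\{n,1/\lambda\}.
\]
If $k\le4n$, then $\eps_n\le4\ee^{-\lambda k/4}/k$. Otherwise
$k\le4b^2\eps_n^{-2}\min\{n,1/\lambda\}$. As $n\le1/\eps_n$, this gives both
$\eps_n\le(4b^2/k)^{1/3}$ and $\eps_n\le2b/\sqrt{\lambda k}$. The last assertion
follows by substitution.\eop

\pf{Theorem~\ref{thm:lower}}

\noindent{\bf (i) The game.} Split $x$ into $m$ blocks of dimension $d$.
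Player~1 controls the odd blocks and player~2 the even ones. In each block $j$,
choose a coordinate vector $\be_j$ uniformly and independently. Set
$\be_{-1}=\be_0=\be_{m+1}=0$, $\kappa=L/4$ and $s=\mu/\kappa$. Define
\[
t_0=0,\qquad t_1=1,\qquad t_{j+1}=t_{j-1}+st_j,\qquad
T^2=\sum_{j=1}^mt_j^2,\qquad a=D/T .
\]
Then $T^2\le m\ee^{2sm}$, and $t_{m+1}\ge1$ because $m$ is even. Write
$a_j=\ip{x}{\be_j}$ for $1\le j\le m$, and put $a_0=at_{m+1}$ and $a_{m+1}=0$.
The costs are $\frac\mu2|x_1|^2+\Phi$ and $\frac\mu2|x_2|^2-\Phi$, where
$\Phi=\kappa\sum_{j\text{ odd}}a_j(a_{j+1}-a_{j-1})$. Their map is
\[
F(x)=\mu x+\kappa\sum_{j=1}^m(a_{j+1}-a_{j-1})\be_j
=\mu x+\sum_{j=0}^ma_j\mathbf v_j,\qquad
\mathbf v_j=\kappa(\be_{j-1}-\be_{j+1}).
\]
Its linear part is $\mu I$ plus a skew matrix of norm at most $L/2$, so (A1a)
holds. It vanishes at $x^*=a\sum_{j=1}^mt_{m+1-j}\be_j$, and $|x^*|=D$.

By monotonicity, $\ip{F(x)}{x}\ge\ip{F(x)}{x^*}\ge-D|F(x)|$. Hence
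\begin{equation}\label{eq:gapF}
\Gap(x)=\ip{F(x)}{x}+2D(|F_1(x)|+|F_2(x)|)\ge D|F(x)| .
\end{equation}
The recurrence for $t_j$ gives
$\sum_{j=1}^mt_j\ip{F(x)}{\be_j}=\kappa t_{m+1}(a_m-a)$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:far}
|a_m|\le a/2\quad\Longrightarrow\quad
|F(x)|\ge\frac{\kappa D}{2T^2}\ge\frac{LD}{8m}\,\ee^{-8\mu m/L}.
\end{equation}

\noindent{\bf (ii) The samples.} Put $\pi'=1/(16k)$. Choose $\tau\in(0,a/2]$ so
small that $L^2m^2\tau^2/\pi'\le\nu^2$ and $64kL^2\tau^2\le m\nu^2$. Then choose
$d\ge64kD^2/\tau^2$.

The gradient of player~1 involves the terms $a_j\mathbf v_j$ with $j$ even, and
that of player~2 those with $j$ odd. For player $i$, let $j^*$ be the largest
$j$ of the relevant parity with $|a_j|>\tau$. With sums restricted to that
parity, the sampled gradient is
\begin{equation}\label{eq:oracle}
\mu x_i+\sum_{j\le j^*}a_j\mathbf v_j
+\Big(1-\frac Y\pi\Big)\kappa a_{j^*}\be_{j^*+1}
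+\frac{Y'}{\pi'}\sum_{j>j^*}a_j\mathbf v_j,\qquad
\pi=\min\Big\{1,\frac{4\kappa^2a_{j^*}^2}{\nu^2}\Big\}.
\end{equation}
Here $Y$ and $Y'$ are Bernoulli variables with means $\pi$ and $\pi'$. They are
generated from fresh independent uniform variables, separately for each player
and round. If $j^*$ does not exist, we omit the second and third terms and let
the last sum run over all relevant $j$.

The sample is unbiased. Each of its two random terms has variance at most
$\nu^2/4$, so the total for both players is at most $\nu^2$. Apart from
$\mu x_i$, the sample depends on $x$ only through the rival's action. It is
therefore the gradient of a sampled cost that is convex in $x_i$. The game
belongs to $\mathcal C$. Note that $\be_{j^*+1}$ cancels
from~\eqref{eq:oracle} when $Y=Y'=0$.

\noindent{\bf (iii) An idealized run.} Run the scheme with modified feedback and
a counter $I_t$, starting from $I_1=0$. In round $t$,
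evaluate~\eqref{eq:oracle} with $Y'=0$ and with $a_j$ replaced by zero for all
$j>I_t$. Increase the counter by one if some player has $j^*=I_t<m$ and $Y=1$.
By parity, at most one player can have $j^*=I_t$. The feedback of round $t$ then
involves only $\be_1,\dots,\be_{I_{t+1}}$.

Let $\mathcal H_t$ be generated by the seed, the uniform variables of earlier
rounds, $I_1,\dots,I_t$, and $\be_1,\dots,\be_{I_t}$. By induction, $x^t$ is
$\mathcal H_t$-measurable, and given $\mathcal H_t$ the vectors $\be_j$ with
$j>I_t$ are still independent and uniform. Since $|x^t|^2\le8D^2$,
\[
\mathbb P\big(|a_j(x^t)|>\tau\text{ for some }j>I_t\big)
\le\frac{8D^2}{d\tau^2}\le\frac1{8k}.
\]
Call round $t$ bad if this event occurs, or if the uniform variables of that
round would give $Y'=1$ for some player. With probability at least $3/4$, none
of the first $k$ rounds is bad. On that event, by induction, the true and
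idealized runs with the same random variables coincide through round $k$.

\noindent{\bf (iv) Counting discoveries.} Let $\pi_t$ be the conditional
probability, given $\mathcal H_t$, that the counter increases in round $t$. The
expected number of increases in rounds $t$ with $\sum_{l\le t}\pi_l\le m/4$ is
at most $m/4$. By Markov's inequality,
\[
\mathbb P\Big(I_k=m\text{ and }\sum_{t\le k}\pi_t\le m/4\Big)\le1/4 .
\]
So with probability at least $1/2$ there is no bad round, and either $I_k<m$ or
$\sum_{t\le k}\pi_t>m/4$.

If $I_k<m$, then $|a_m(x^t)|\le\tau$ for all $t\le k$, and (ii) of the theorem
follows from~\eqref{eq:gapF} and~\eqref{eq:far}. In the other case, consider a
round with $I=I_t<m$. We have
$\ip{F(x^t)}{\be_{I+1}}=\mu a_{I+1}+\kappa(a_{I+2}-a_I)$, so
$\kappa|a_I|\le|F(x^t)|+L\tau$. Therefore
\[
\pi_t\le8\big(|F(x^t)|^2+L^2\tau^2\big)/\nu^2 .
\]
This also holds when $I_t=m$, since then $\pi_t=0$. Summing over $t$ and using
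the choice of $\tau$ gives $\sum_{t\le k}|F(x^t)|^2\ge m\nu^2/64$. With
\eqref{eq:gapF}, this is (i) of the theorem.

If $m\ge k$, then $I_k\le k-1<m$ always, so the first case applies. Finally, the
probability bounds hold on average over $(\be_j)$, and hence for some fixed
choice of these vectors.\eop

\pf{Corollary~\ref{cor:lower}}
By~\eqref{eq:class}, it suffices to treat $\Gap/D$, and all $E_t$ are finite.
For (a), use Theorem~\ref{thm:lower} with $m\in\{k,k+1\}$. For every even $m$,
the theorem also gives
\begin{equation}\label{eq:tradeoff}
\sum_{t\le k}E_t^2\ge c\min\Big\{m\nu^2,\
\frac{kL^2D^2}{m^2}\,\ee^{-16\mu m/L}\Big\}.
\end{equation}
For (b), put $m_0=\min\{(kL^2D^2/\nu^2)^{1/3},L/\mu\}\ge1$ and take an even
$m\in[m_0,3m_0]$. The right side of~\eqref{eq:tradeoff} is then at least
$cm_0\nu^2$.

The first part of (c) follows from (b) and $\sum_{t\le k}t^{-2/3}\le3k^{1/3}$.
For the second, let $m$ be the least even integer above $(L/(32\mu))\log k$. The
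second entry in~\eqref{eq:tradeoff} then has order at least
$\sqrt k/\log^2k$. So $\sum_{t\le k}E_t^2\ge c(L/\mu)\nu^2\log k$ for all large
$k$. The claim follows because $\sum_{t\le k}1/t\le1+\log k$.\eop

\end{document}
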